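\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{A short construction of Kulikov models\\ of Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Overkamp's theorem that a Kummer surface over a complete discretely valued field, with algebraically closed residue field of characteristic different from 2, potentially has a strict Kulikov model which is a scheme. The proof starts from Raynaud's uniformization and uses one fixed triangulation of the plane, which turns out to yield a projective model for every totally degenerate Abelian surface. Everything we need to know about the involution $[-1]$ is read off from the vertices of this triangulation modulo 2. The resulting Kulikov model is projective, and it exists as soon as the Abelian surface has semiabelian reduction and rational 2-torsion.
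\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a complete discretely valued field with ring of integers $\Og_K$ and uniformizer $\pi$. Its residue field $k$ is assumed to be algebraically closed of characteristic different from 2. These are the standing hypotheses of \cite{Ov}. The \emph{Kummer surface} of an Abelian surface $A$ over $K$ is the K3 surface $X:=(\mathrm{Bl}_{A[2]}A)/[-1]$. A \emph{strict Kulikov model} of $X$ is a strictly semistable model with trivial relative dualizing sheaf (Definition \ref{kulikov}). We shall prove the following

\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $X$ be the Kummer surface of an Abelian surface $A$ over $K$. For a suitable finite extension $F/K$, the surface $X_F$ has a strict Kulikov model which is a projective $\Og_F$-scheme. More precisely, one may take any $F$ over which $A$ has semiabelian reduction and $A[2]$ is constant, for instance $F=K(A[4])$.
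\end{theorem}

The first assertion is the main theorem of Overkamp's paper (\cite{Ov}, Theorems 1.1 and 3.12). As in that paper, we shall construct a model $P$ of $A$ to which $[-1]$ extends, blow up the fixed locus, and divide by the involution. The difficulty is to find a $P$ which is projective and strictly semistable, and on which the involution neither fixes a singular point of the special fibre nor interchanges two components which meet.

Our strategy is as follows. We write $A^{\an}=G_K^{\an}/\Lambda$, where $G$ is semiabelian of toric rank $r\leq 2$. Taking valuations embeds $\Lambda$ into $\Z^r$, and even into $2\Z^r$ if $A[2]$ is constant. By a method of Mumford, a periodic unimodular triangulation of $\R^r$ gives a semistable formal model of $A$. For $r=2$ we shall always use the triangulation of Figure \ref{figure}, which has two advantages. First, every reduced positive definite binary quadratic form is a positive combination of $u_1^2$, $u_2^2$, $(u_1+u_2)^2$ and $(u_1-u_2)^2$. These squares correspond to the four directions of the edges, and this will make the model projective, whatever the polarization of $A$. Secondly, the vertices of any triangle are distinct modulo 2, whereas $\Lambda$ and $[-1]$ act trivially modulo 2. This gives strictness and both properties of the involution.

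\medskip
\noindent\textbf{Remark.} In \cite{Ov}, the model $P$ comes from the degeneration data of Faltings--Chai \cite{FC} and the equivariant models of K\"unnemann \cite{Ku}. The cone decomposition needed there is produced by the combinatorial semistable reduction theorem of \cite{KKMS}, at the price of a further field extension. The fixed locus is then found by a calculation with biextensions, a case analysis of cones, and a comparison with the N\'eron model. The later treatment by Goto \cite{Go} also rests on K\"unnemann's models, as does the different construction of Halle--Hulek--Zhang \cite{HHZ} for degenerations of type II in characteristic zero. We shall need none of these steps: we build $P$ directly, using only the uniformization of $A$, elementary toric geometry, and formal and rigid GAGA.

Several of the ideas below are borrowed. The passage from $P$ to a model of $X$, and the role of the parity statement in Lemma \ref{even}, are due to Overkamp (for good reduction, the former goes back to Ito; see \cite{Ma}, Lemma 4.2). Dividing a torus embedding by a lattice and polarizing the quotient with a convex function is Mumford's construction \cite{Mu}, as developed in \cite{FC}, \cite{Ku} and, in analytic terms, in \cite{Gu}. Convex functions which bend along periodic families of hyperplanes are familiar in that context; see the survey \cite{EGS}. Our triangulation is known in simplicial fixed point theory as the Union Jack triangulation \cite{To}. What appears to be new is that this one triangulation suffices for all Abelian surfaces of toric rank 2, together with the resulting description of $F$.

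\section{Preliminaries}

\subsection{Kulikov models and algebraization}

\begin{definition}\label{kulikov}
Let $V$ be an Abelian surface or a K3 surface over $K$. A regular scheme $\mathscr{V}$, proper and flat over $\Og_K$ with generic fibre $V$, is a \emph{strict Kulikov model} of $V$ if\\
(i) $\mathscr{V}_k$ is a reduced normal crossings divisor with smooth irreducible components, and\\
(ii) $\omega_{\mathscr{V}/\Og_K}\cong\Og_{\mathscr{V}}$.
\end{definition}

This is \cite{Ov}, Definition 2.4, in the case of schemes. Since $\mathscr{V}$ is proper, its closed points lie on $\mathscr{V}_k$, and regularity and flatness can be checked at these points.

We shall use Grothendieck's existence theorem in the following form (\cite{EGA}, III, 5.1.4, 5.4.1 and 5.4.5). For proper $\Og_K$-schemes, $\pi$-adic completion is fully faithful and induces an equivalence on coherent sheaves. Moreover, a proper $\pi$-adic formal $\Og_K$-scheme which carries a line bundle that is ample on the special fibre is the completion of a projective $\Og_K$-scheme. We shall also use rigid GAGA \cite{Ko}: analytification is fully faithful on proper $K$-schemes.

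\subsection{Uniformization of Abelian surfaces after Raynaud}

Consider an extension of commutative $\Og_K$-group schemes
\begin{equation}\label{extension}
0\to T\to G\overset{q}{\to}B\to 0,
\end{equation}
where $T=\Gm^r$ and $B$ is an Abelian scheme. We write $G$ multiplicatively. The $T$-torsor $G\to B$ is Zariski-locally trivial and $B(K)=B(\Og_K)$. Hence each $g\in G(K)$ can be written uniquely as $g_0\cdot\pi^n$, with $g_0\in G(\Og_K)$, $n\in\Z^r$, and $\pi^n:=(\pi^{n_1},\dots,\pi^{n_r})\in T(K)$. We put $\bar g:=n$. The map $g\mapsto\bar g$ is a homomorphism. We regard characters of $T$ as linear forms on $\Z^r$.

\begin{theorem}[Raynaud, Bosch--L\"utkebohmert]\label{uniformization}
Let $A$ be an Abelian surface over $K$ with semiabelian reduction. There are an extension (\ref{extension}) of relative dimension 2 and a subgroup $\Lambda\subseteq G(K)$ with the following properties.\\
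(i) The map $\lambda\mapsto\bar\lambda$ embeds $\Lambda$ into $\Z^r$ with finite index, and $A^{\an}\cong G_K^{\an}/\Lambda$ as rigid analytic groups. In particular, $A(L)=G(L)/\Lambda$ for all finite extensions $L/K$.\\
(ii) There are an ample line bundle $\mathscr{M}$ on $B$, a homomorphism $\phi\colon\Lambda\to X^*(T)$, and isomorphisms
$$\alpha_\lambda\colon\lambda^*q^*\mathscr{M}\to q^*\mathscr{M}\qquad(\lambda\in\Lambda)$$
over $G_K$, such that $\alpha_{\lambda\mu}=\alpha_\mu\circ\mu^*\alpha_\lambda$ and $t^*\alpha_\lambda=\phi(\lambda)(t)\,\alpha_\lambda$ for all points $t$ of $T_K$. The bilinear form $b$ on $\R^r$ defined by $b(\bar\lambda,n)=\langle\phi(\lambda),n\rangle$ is symmetric and positive definite.
\end{theorem}

Here points of $G$ act by translation. For (i), see \cite{Ra} and \cite{BL}, Section 1; the extension is algebraic by \cite{FC}, Chapter II, Section 1, and the torus and the lattice are split because $\Og_K$ is strictly Henselian. Part (ii) is the Appell--Humbert description of the pullback to $G_K^{\an}$ of an arbitrary ample line bundle on $A$; see \cite{BL}, Proposition 4.9 and Theorems 6.7 and 6.13. The $\alpha_\lambda$ are algebraic because, being eigensections for $T$, they amount to sections of line bundles on $B_K$. A summary of this theory can be found in \cite{dJS}, Section 2.

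\begin{lemma}[compare \cite{Ov}, Proposition 3.5]\label{even}
If in addition $A[2]$ is constant, then $\bar\lambda\in2\Z^r$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Write $\lambda=g^2$ with $g\in G(L)$ for some finite extension $L/K$. The image of $g$ in $A(L)$ is killed by 2, so it lies in $A(K)=G(K)/\Lambda$. Therefore $g\in G(K)$ and $\bar\lambda=2\bar g$.
\end{proof}

\subsection{The triangulation}

Let $\mathcal{F}$ be the following set of linear forms on $\R^r$, for $r=0,1,2$ respectively:
$$\emptyset,\qquad\{u_1\},\qquad\Big\{u_1,\ u_2,\ \frac{u_1+u_2}{2},\ \frac{u_1-u_2}{2}\Big\}.$$
The hyperplanes $f=j$, with $f\in\mathcal{F}$ and $j\in\Z$, cut out a triangulation $\Sigma$ of $\R^r$. Its maximal simplices are a point if $r=0$ and the intervals $[j,j+1]$ if $r=1$. If $r=2$, they arise by cutting each unit square along the diagonal through its vertex in $2\Z^2$.

\begin{figure}[ht]
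\centering
\begin{tikzpicture}[scale=1.25]
\draw (0,0) grid (4,2);
\draw (0,0)--(2,2)--(4,0);
\draw (0,2)--(2,0)--(4,2);
\foreach \x/\cx in {0/0,1/1,2/0,3/1,4/0}{
  \foreach \y/\cy in {0/0,1/1,2/0}{
    \node[circle,draw,fill=white,inner sep=1pt] at (\x,\y) {\scriptsize $\cx\cy$};
  }
}
\end{tikzpicture}
\caption{The triangulation $\Sigma$ for $r=2$, with vertices labelled modulo 2.}\label{figure}
\end{figure}

The following properties are clear from this description. We call an affine function on $\R^r$ \emph{integral} if it maps $\Z^r$ to $\Z$.
\begin{itemize}
\item[(a)] The set of vertices is $\Z^r$. The barycentric coordinates of any maximal simplex form a basis of the group of integral affine functions.
\item[(b)] The maps $u\mapsto\pm u+2n$, for $n\in\Z^r$, preserve $\Sigma$.
\item[(c)] Distinct vertices of a simplex are distinct modulo $2\Z^r$.
\end{itemize}

A positive definite form $c_1u_1^2+c_2u_1u_2+c_3u_2^2$ is \emph{reduced} if $|c_2|\leq c_1\leq c_3$. By Lagrange's reduction theory, every positive definite binary form is reduced in a suitable basis of $\Z^2$. For $r\leq1$, we call every positive definite form reduced.

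\begin{lemma}\label{convex}
Let $a$ be the sum of a reduced positive definite quadratic form $Q$ and a linear form on $\R^r$, both with rational coefficients. Then there are a function $\psi\colon\Z^r\to\Z$ and an integer $e>0$ such that\\
(i) $\psi-ea$ is invariant under translation by $2\Z^r$, and\\
(ii) for each maximal simplex $\sigma$ there is an integral affine function $\ell_\sigma$ with $\ell_\sigma\leq\psi$ on $\Z^r$, and with equality exactly at the vertices of $\sigma$.
\end{lemma}

\begin{proof}
We can write $Q=\sum_{f\in\mathcal{F}}w_ff^2$ with rational $w_f>0$. This is trivial for $r\leq1$, and for $r=2$ it follows from the identity
$$4Q=c_1u_1^2+(4c_3-3c_1)u_2^2+(6c_1+4c_2)\Big(\frac{u_1+u_2}{2}\Big)^2+(6c_1-4c_2)\Big(\frac{u_1-u_2}{2}\Big)^2.$$
For $j\in\Z$, let $h_j\colon\R\to\R$ be the affine function which agrees with $t^2$ at $j$ and $j+1$, and put $h:=\max_jh_j$. Then $h=h_j$ exactly on $[j,j+1]$, and $h(t)-t^2$ has period 1. Define
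$$\psi:=e\Big(a-Q+\sum_{f\in\mathcal{F}}w_f\,h\circ f\Big),$$
where $e$ clears the denominators of the values on $\Z^r$. Since $f(2\Z^r)\subseteq\Z$ for all $f\in\mathcal{F}$, we get (i). A maximal simplex $\sigma$ is defined by inequalities $j_f\leq f\leq j_f+1$ for $f\in\mathcal{F}$. Replacing each $h\circ f$ by $h_{j_f}\circ f$ gives an affine function $\ell_\sigma\leq\psi$, with equality exactly on $\sigma$. It is integral by (a).
\end{proof}

\section{Models of Kummer surfaces}

In the next two subsections, we assume that $A$ has semiabelian reduction and that $A[2]$ is constant. We keep the notation of Theorem \ref{uniformization}, and we choose the coordinates $z_1,\dots,z_r$ of $T$ in such a way that $Q(u):=\frac12b(u,u)$ is reduced.

\subsection{A model of $G_K$}

We begin by recalling the torus embedding attached to $\Sigma$ (\cite{KKMS}, Chapter IV, Section 3). For an integral affine function $\ell(u)=c+\sum m_iu_i$, put $z^\ell:=\pi^cz_1^{m_1}\cdots z_r^{m_r}$. The schemes
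$$Z_\sigma:=\Spec\Og_K[\,z^\ell:\ell\geq0\text{ on }\sigma\,]\qquad(\sigma\in\Sigma)$$
glue to a separated integral $\Og_K$-scheme $Z$ on which $T$ acts. Its generic fibre is $Z_\emptyset:=T_K$, and $Z_\sigma\cap Z_\tau=Z_{\sigma\cap\tau}$. If $\sigma$ is maximal, with barycentric coordinates $\ell_0,\dots,\ell_r$, then (a) gives
\begin{equation}\label{chart}
Z_\sigma=\Spec\Og_K[t_0,\dots,t_r]/(t_0\cdots t_r-\pi),\qquad t_i=z^{\ell_i}.
\end{equation}
The components of $Z_k$ are smooth proper toric varieties indexed by the vertices $n\in\Z^r$, and $z^\ell$ has order $\ell(n)$ along the component with index $n$. Those which meet the chart (\ref{chart}) correspond to the vertices of $\sigma$, and are given there by the equations $t_i=0$.

Let $\tilde P:=G\times^TZ$ be the contracted product, and denote its projection to $B$ again by $q$. Over an open subset $U\subseteq B$ on which $G$ has been trivialized, $\tilde P$ is just $U\times_{\Og_K}Z$. Thus $\tilde P$ is regular, separated and flat over $\Og_K$ with generic fibre $G_K$. Its special fibre is a reduced normal crossings divisor with smooth proper components $D_n$, $n\in\Z^r$. The $Z_\sigma$ give open subschemes $\tilde P_\sigma$, which are affine over $B$ and cover $\tilde P$. The complement of $\tilde P_\sigma$ is $\bigcup_{n\notin\sigma}D_n$. Hence (c) implies:
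\begin{equation}\label{colour}
\text{if $n\neq n'$ and $n\equiv n'$ modulo $2\Z^r$, then $D_n\cap D_{n'}=\emptyset$.}
\end{equation}

\begin{lemma}\label{action}
(i) Translation by $\lambda\in\Lambda$ and the inversion $\iota$ of $G_K$ extend to automorphisms of $\tilde P$. They permute the $\tilde P_\sigma$ and the $D_n$ according to the maps $u\mapsto u+\bar\lambda$ and $u\mapsto-u$.\\
(ii) The line bundle $\omega_{\tilde P/\Og_K}$ has a $\Lambda$-invariant generator.
\end{lemma}

\begin{proof}
(i) Write $\lambda=g_0\cdot\pi^{\bar\lambda}$. The element $g_0\in G(\Og_K)$ acts on $\tilde P$ through the factor $G$, and preserves each $\tilde P_\sigma$ and $D_n$. Translation by $\pi^{\bar\lambda}$ and inversion on $T_K$ pull $z^{\ell(u)}$ back to $z^{\ell(u+\bar\lambda)}$ and $z^{\ell(-u)}$. By Lemma \ref{even} and (b), both extend to $Z$. The first then acts on $\tilde P$ through the factor $Z$, and $\iota$ acts by inverting both factors.

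(ii) Take a translation-invariant generator of $\Omega^2_{G/\Og_K}$. On $U\times T$, it is the exterior product of a generator of $\Omega^{2-r}_{U/\Og_K}$ and
$$\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}=\pm\frac{dt_1\wedge\dots\wedge dt_r}{t_1\cdots t_r}.$$
By adjunction, the last form generates the dualizing sheaf of the hypersurface (\ref{chart}).
\end{proof}

\begin{lemma}\label{ample}
There is a $\Lambda$-linearized line bundle $\mathscr{L}$ on $\tilde P$ which is ample on every $D_n$.
\end{lemma}

\begin{proof}
We first compute the divisor of $\alpha_\lambda$, viewed as a rational section of the line bundle $\lambda^*q^*\mathscr{M}^{-1}\otimes q^*\mathscr{M}$ on $\tilde P$. This bundle is a pullback from $B$, because $\lambda$ covers a translation of $B$. By Theorem \ref{uniformization}(ii), in local trivializations over $B$ the section $\alpha_\lambda$ is the product of the character $\phi(\lambda)$ and a rational function on $B$. If $a(\bar\lambda)$ denotes the order of that function along $B_k$, then
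$$\ord_{D_n}\alpha_\lambda=a(\bar\lambda)+b(\bar\lambda,n).$$
Taking orders along $D_0$ in the relation $\alpha_{\lambda\mu}=\alpha_\mu\circ\mu^*\alpha_\lambda$ gives $a(\bar\lambda+\bar\mu)=a(\bar\lambda)+a(\bar\mu)+b(\bar\lambda,\bar\mu)$. Thus $a-Q$ is additive, so $a$ extends to $\R^r$ as the sum of $Q$ and a rational linear form. With this extension,
\begin{equation}\label{order}
\ord_{D_n}\alpha_\lambda=a(n+\bar\lambda)-a(n).
\end{equation}
Choose $\psi$ and $e$ as in Lemma \ref{convex}, and put
$$\mathscr{L}:=q^*\mathscr{M}^{\otimes e}\otimes\Og_{\tilde P}\Big(\sum_{n\in\Z^r}\psi(n)D_n\Big);$$
the sum is locally finite. By (\ref{order}) and Lemmas \ref{even} and \ref{convex}(i), the order of $\alpha_\lambda^{\otimes e}$ along $D_n$ is $\psi(n+\bar\lambda)-\psi(n)$. This says precisely that $\alpha_\lambda^{\otimes e}$ extends to an isomorphism $\lambda^*\mathscr{L}\to\mathscr{L}$. The cocycle condition holds on $\tilde P$ since it holds on $G_K$.

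Now let $\sigma$ be a maximal simplex. Locally over $B$, the divisor $\sum\ell_\sigma(n)D_n$ is the divisor of $z^{\ell_\sigma}$. Its line bundle is therefore $q^*\mathscr{N}$, where $\mathscr{N}$ is obtained by pushing out (\ref{extension}) along a character of $T$. As $\mathscr{N}$ comes from an extension of $B$ by $\Gm$, it is algebraically trivial on $B_k$, so $\mathscr{M}':=\mathscr{M}^{\otimes e}\otimes\mathscr{N}$ is ample on $B_k$. We have
$$\mathscr{L}\cong q^*\mathscr{M}'\otimes\Og_{\tilde P}(E),\qquad E:=\sum_n(\psi(n)-\ell_\sigma(n))D_n.$$
By Lemma \ref{convex}(ii), $E$ is effective and its support is the complement of $\tilde P_\sigma$. Let $1_E$ be the canonical section of $\Og_{\tilde P}(E)$, and let $s$ be a section of $(\mathscr{M}')^{\otimes j}$ on $B_k$, with $j>0$, whose non-vanishing locus $V$ is affine. The section $q^*s\otimes1_E^{\otimes j}$ of $\mathscr{L}^{\otimes j}|_{D_n}$ has non-vanishing locus $D_n\cap\tilde P_\sigma\cap q^{-1}(V)$, which is affine. As $\sigma$ and $s$ vary, these sets cover $D_n$. Hence $\mathscr{L}|_{D_n}$ is ample (\cite{EGA}, II, 4.5.2).
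\end{proof}

\subsection{A model of $A$}

\begin{proposition}\label{abelian}
The surface $A$ has a projective strict Kulikov model $P$ on which $[-1]$ extends to an involution $\iota$, such that\\
(i) $P$ is smooth over $\Og_K$ at every closed point fixed by $\iota$, and\\
(ii) every irreducible component $D$ of $P_k$ satisfies $\iota(D)=D$ or $\iota(D)\cap D=\emptyset$.
\end{proposition}

\begin{proof}
Let $\tilde{\mathfrak{P}}$ be the $\pi$-adic completion of $\tilde P$. It is covered by the completions of the $\tilde P_\sigma$, which fall into finitely many $\Lambda$-orbits. Each of them is disjoint from its translates by elements $\lambda\neq1$, because $\sigma\cap(\sigma+\bar\lambda)=\emptyset$ by (c). Gluing them therefore yields a quotient $\mathfrak{P}:=\tilde{\mathfrak{P}}/\Lambda$, which is a formal scheme of finite type over $\Og_K$, and $\tilde{\mathfrak{P}}\to\mathfrak{P}$ is a local isomorphism.

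The special fibre $\mathfrak{P}_k$ is separated: the pre-image of its diagonal in $\tilde P_k\times\tilde P_k$ is the locally finite union of the graphs of the $\lambda$, and so is closed. By (\ref{colour}), each $D_n$ is disjoint from its non-trivial translates, so it maps isomorphically onto an irreducible component of $\mathfrak{P}_k$. In particular, $\mathfrak{P}_k$ is proper. The line bundle of Lemma \ref{ample} descends to $\mathfrak{P}$, and it is ample on $\mathfrak{P}_k$ because it is ample on each component. By the existence theorem, $\mathfrak{P}$ is the completion of a projective $\Og_K$-scheme $P$. The involution $\iota$ normalizes $\Lambda$, so it acts on $\mathfrak{P}$ and hence on $P$.

The completed local rings of $P$ at closed points are completed local rings of $\tilde P$. Hence $P$ is regular and flat and satisfies Definition \ref{kulikov}(i). Since relative dualizing sheaves commute with base change, Lemma \ref{action}(ii) gives compatible trivializations of $\omega_{P/\Og_K}$ modulo all powers of $\pi$. By the existence theorem, $\omega_{P/\Og_K}$ is trivial.

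Next, the canonical map from the rigid generic fibre of $\tilde{\mathfrak{P}}$ to $G_K^{\an}$ is an isomorphism. Indeed, $B_K^{\an}$ is the generic fibre of the completion of $B$, so by working locally on that completion we reduce to the same assertion for $Z$ and $T_K^{\an}$. The generic fibre of the completion of (\ref{chart}) is the affinoid subdomain of $T_K^{\an}$ on which the vector of valuations of $z_1,\dots,z_r$ lies in $\sigma$. These subdomains form an admissible covering, since every bounded subset of $\R^r$ is covered by finitely many simplices. Dividing by $\Lambda$, we obtain $P_K^{\an}\cong G_K^{\an}/\Lambda\cong A^{\an}$. By rigid GAGA, $P_K\cong A$, and $\iota$ restricts to $[-1]$.

It remains to check (i) and (ii). A closed point fixed by $\iota$ lifts to a point $\tilde x\in\tilde P_k$ fixed by $\lambda\circ\iota$ for some $\lambda\in\Lambda$. If $\tilde x\in D_n$, then also $\tilde x\in D_{\bar\lambda-n}$. As $\bar\lambda-n\equiv n$ modulo $2\Z^r$, (\ref{colour}) forces $n=\bar\lambda/2$. So $\tilde x$ lies on only one component, which proves (i). Similarly, if the image $D$ of $D_n$ meets $\iota(D)$, then $D_n$ meets $D_{\bar\lambda-n}$ for some $\lambda$. By (\ref{colour}) these two components coincide, so $\iota(D)=D$.
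\end{proof}

\subsection{The final step}

We now carry out the Kummer construction on $P$, following \cite{Ov}. One calculation in local coordinates gives both semistability and the triviality of the dualizing sheaf.

\begin{proposition}\label{kummer}
Let $P$ and $\iota$ be as in Proposition \ref{abelian}, and let $S\subseteq P$ be the fixed subscheme of $\iota$. Then $\mathscr{X}:=(\mathrm{Bl}_SP)/\iota$ is a projective strict Kulikov model of $X$.
\end{proposition}

\begin{proof}
As the quotient of an integral projective $\Og_K$-scheme by a finite group, $\mathscr{X}$ is an integral projective $\Og_K$-scheme. Its generic fibre is $X$, because $S_K=A[2]$; in particular it is flat. Let $\omega$ be a generator of $\omega_{P/\Og_K}$. Since $[-1]$ acts on $H^0(A,\Omega^2_{A/K})$ as $(-1)^2=1$, the form $\omega$ is invariant, so it is the pullback of a rational 2-form $\beta$ on $X$. Let $x'$ be a closed point of $\mathrm{Bl}_SP$, with images $x\in P$ and $\xi\in\mathscr{X}$. It suffices to show that, at $\xi$, the scheme $\mathscr{X}$ is regular, Definition \ref{kulikov}(i) holds, and $\beta$ generates $\omega_{\mathscr{X}/\Og_K}$.

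Suppose first that $\iota(x)\neq x$. Then $x$ lies in $P\setminus S$, which is an \'etale double cover of an open subscheme of $\mathscr{X}$. So at $\xi$, the scheme $\mathscr{X}$ is regular, $\mathscr{X}_k$ is reduced with normal crossings, and $\beta$ is a generator. The pre-image in $P\setminus S$ of a component of $\mathscr{X}_k$ through $\xi$ is $(D\cup\iota(D))\setminus S$ for some component $D$ of $P_k$. This is smooth by Proposition \ref{abelian}(ii), so the component is smooth at $\xi$.

Suppose now that $\iota(x)=x$, so that $P$ is smooth at $x$ by Proposition \ref{abelian}(i). Since 2 is invertible, the maximal ideal of $\Og_{P,x}$ is spanned by eigenvectors of $\iota$. We may therefore choose eigenvectors $s,t$ in this ideal with $\widehat{\Og}_{P,x}=\Og_K[\![s,t]\!]$. Write $\omega=\varepsilon\,ds\wedge dt$ with $\varepsilon$ a unit. The invariance of $\omega$, evaluated at $x$, shows that $s$ and $t$ have the same eigenvalue. This eigenvalue is $-1$ because $\iota\neq\mathrm{Id}$. Hence $\varepsilon$ is invariant, and the ideal of $S$, which is generated by the anti-invariant functions, is $(s,t)$ at $x$.

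After a substitution in $\mathrm{GL}_2(\Og_K)$, we may assume that $w:=t/s$ is regular and vanishes at $x'$. The completed local ring at $x'$ is then $\Og_K[\![s,w]\!]$, and $\iota$ acts on it by $(s,w)\mapsto(-s,w)$. Taking invariants, we find
$$\widehat{\Og}_{\mathscr{X},\xi}=\Og_K[\![s^2,w]\!],\qquad\beta=\frac{\varepsilon}{2}\,d(s^2)\wedge dw.$$
So $\mathscr{X}$ is smooth over $\Og_K$ at $\xi$, and $\beta$ is a generator there.
\end{proof}

We have now obtained

\begin{theorem}\label{main}
Let $A$ be any Abelian surface over $K$, with Kummer surface $X$. Let $F/K$ be a finite extension over which $A$ has semiabelian reduction and $A[2]$ is constant. Then $X_F$ has a strict Kulikov model which is a projective $\Og_F$-scheme. The field $F=K(A[4])$ satisfies these conditions.
\end{theorem}

\begin{proof}
The field $F$ is again complete and discretely valued with residue field $k$, so Propositions \ref{abelian} and \ref{kummer} apply to $A_F$. For the last assertion, recall Raynaud's criterion (\cite{SGA7}, IX, Proposition 4.7): an Abelian variety has semiabelian reduction if its $m$-torsion is constant for some $m\geq3$ which is invertible in the residue field.
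\end{proof}

\noindent\textbf{Remark.} Up to quadratic twist, the conditions on $F$ are also necessary. This follows from results of \cite{Ov} which were not used above. Let $\ell$ be a prime invertible in $k$. If $X$ has a strict Kulikov model over $\Og_K$, then $\Gal(\overline{K}/K)$ acts unipotently on $H^2_{\text{\'et}}(X_{\overline{K}},\Q_\ell)$ (\cite{Ov}, Lemma 4.2). If this action is unipotent, then $A[2]$ is constant and a quadratic twist of $A$ has semiabelian reduction (\cite{Ov}, Propositions 4.3 and 4.5 and the proof of Corollary 6.4). Twisting changes neither $A[2]$ nor $X$. Together with Theorem \ref{main}, this shows that $X$ has a projective strict Kulikov model over $\Og_K$ itself if and only if the action is unipotent. Under that hypothesis, \cite{Ov}, Corollary 6.4 provides a Kulikov model whose special fibre need not be reduced.

\end{document}
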